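\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ot}{\tilde{O}}
\newcommand{\dist}{\mathbf{dist}}
\newcommand{\capd}{\mathbf{cap}}
\newcommand{\vol}{\mathbf{vol}}
\newcommand{\E}{\mathbb{E}}

\title{Quantum Approximate Single Source Shortest Paths\\ in Time Near-Linear in the Number of Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study single source shortest paths (SSSP) in an undirected graph whose adjacency arrays can be queried in superposition. D\"urr, Heiligman, H{\o}yer and Mhalla [SICOMP 2006] showed that exact distances have quantum complexity $\tilde\Theta(\sqrt{mn})$, whereas connectivity takes only $\Theta(n)$ queries. To our knowledge, no algorithm faster than the exact one was known for any constant approximation ratio.

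We give a quantum algorithm that computes $3$-approximate distances in time $\ot(n)$, whatever the number of edges. It applies to unweighted graphs, and to weighted graphs whose arrays are sorted by weight. Both the time and the ratio are optimal. For every fixed ratio below $3$, weighted graphs require $\Omega(\sqrt{mn})$ queries, and dense unweighted graphs require $n^{1+\Omega(1)}$ queries. Unweighted graphs also have an intermediate regime: for every ratio in $[2,7/3)$ the complexity is $\tilde\Theta(m^{1/4}n^{3/4})$.
\end{abstract}

\section{Introduction}

A quantum algorithm can solve some graph problems without reading most of the graph. The usual setting for such algorithms is the \emph{adjacency array model}. The degrees are given, and a query $(v,p)$ returns the $p$-th neighbor of $v$ together with the weight of that edge. Queries can be made in superposition. A classical algorithm needs $\Omega(m)$ queries even to decide connectivity, so any bound that is sublinear in $m$ is a quantum speedup.

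The problem we address is approximate single source shortest paths (SSSP) in undirected graphs. Given a source $s$, an \emph{$\alpha$-approximation} assigns to every vertex $v$ a label $\delta(v)$ with $\dist(s,v)\le\delta(v)\le\alpha\cdot\dist(s,v)$. For any finite $\alpha$ the labels reveal whether the graph is connected, so $\Omega(n)$ queries are necessary. The question is how small $\alpha$ can be if we allow only $\ot(n)$.

\paragraph{Related Work:}
D\"urr, Heiligman, H{\o}yer and Mhalla \cite{DHHM} proved that connectivity has query complexity $\Theta(n)$ in the array model. They also gave an $\ot(\sqrt{mn})$ algorithm for exact SSSP and an $\Omega(\sqrt{mn})$ lower bound; see \cite{AdW} for a corrected analysis of the algorithm. Furrow \cite{Furrow} and Lin and Lin \cite{LinLin} improved logarithmic factors. Dufoulon, Magniez and Pandurangan \cite{DMP} recently proved an $\Omega(\sqrt{mn})$ lower bound for breadth-first search trees in unweighted undirected graphs.

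Earlier approximation algorithms do not go below this bound. Apers and de Wolf \cite{AdW} construct spanners in time $\ot(\sqrt{mn})$; lower bounds for spanners are studied in \cite{CMY}. The diameter approximation of Weso{\l}owski and Bao \cite{WB} calls exact SSSP as a subroutine. Faster algorithms for finding one $s$--$t$ path are known under structural promises on the graph \cite{WP}.

\paragraph{Our Results:}
Call the arrays \emph{sorted} if each vertex lists its edges in non-decreasing order of weight. This is no restriction for unweighted graphs.

\begin{theorem}\label{thm:main}
Let $G$ be a simple undirected graph with integer weights in $[1,W]$, given by sorted adjacency arrays. There is a quantum algorithm that, with high probability, computes a $3$-approximation of the distances from $s$ in time $\ot(n)$. It also returns a tree in which the path from $s$ to each reachable $v$ has length at most $\delta(v)$.
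\end{theorem}

In unweighted graphs we can trade time for accuracy.

\begin{theorem}\label{thm:tradeoff}
For every fixed integer $k\ge2$, a $(3-2/k)$-approximation in a simple undirected unweighted graph with $m\ge n$ can be computed with high probability in quantum time $\ot\big(n(m/n)^{1/(2k)}\big)$. In particular, a $2$-approximation takes time $\ot(m^{1/4}n^{3/4})$.
\end{theorem}

Let $f_1=f_2=1,\ f_3=2,\ f_4=3,\ f_5=5,\dots$ be the Fibonacci numbers.

\begin{theorem}\label{thm:lower}
Let $n\le m\le n^2$. The following bounds hold for bounded-error quantum $\alpha$-approximation, with $\alpha$ fixed, on simple undirected graphs with $n$ vertices and at most $m$ edges.
\begin{enumerate}
\item If $k\ge1$ is fixed and $\alpha<3-2/(k+1)$, unweighted graphs require $\Omega\big(n(m/n)^{1/(2f_{k+2}-2)}\big)$ queries.
\item If $\alpha<3$, weighted graphs with sorted arrays require $\Omega(\sqrt{mn})$ queries.
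\item For every $\alpha$, weighted graphs with unsorted arrays require $\Omega(\sqrt{mn})$ queries.
\end{enumerate}
Parts 2 and 3 use only two weights, both depending only on $\alpha$.
\end{theorem}

Thus $3$ is the smallest fixed ratio achievable in time $\ot(n)$, and the sorting assumption in Theorem \ref{thm:main} cannot be dropped. The case $k=1$ of part 1 is a version of the known bound for breadth-first search. Together with the exact algorithm of \cite{DHHM}, the theorems give the following complexities, up to polylogarithmic factors.

\begin{center}
\begin{tabular}{llll}
ratio & unweighted & weighted, sorted & weighted, unsorted\\ \hline
$1\le\alpha<2$ & $\sqrt{mn}$ & $\sqrt{mn}$ & $\sqrt{mn}$\\
$2\le\alpha<7/3$ & $m^{1/4}n^{3/4}$ & $\sqrt{mn}$ & $\sqrt{mn}$\\
$7/3\le\alpha<3$ & $n(m/n)^{\Theta_\alpha(1)}$ & $\sqrt{mn}$ & $\sqrt{mn}$\\
$\alpha\ge3$ & $n$ & $n$ & $\sqrt{mn}$
\end{tabular}
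\end{center}

One entry is not tight. For unweighted graphs and $7/3\le\alpha<3$, our upper and lower exponents are both positive but differ.

\paragraph{Preliminaries:}
We write $w(x,y)$ for the weight of an edge and assume $n\ge2$. The notation $\ot$ hides factors polylogarithmic in $nW$. High probability means $1-(nW)^{-c}$ for any desired constant $c$. As is usual for quantum graph algorithms, time counts gates, queries, and accesses to a classically written memory that can be read in superposition. We use $\ot(n)$ bits of such memory. The lower bounds count only queries.

An \emph{entry} is a pair $(y,p)$ with $1\le p\le\deg(y)$. It stands for the $p$-th edge of $y$. If $\deg(y)\ge b$, let $N_b(y)$ be the set of the first $b$ neighbors of $y$, and let $\rho_b(y)$ be the weight of its $b$-th edge. Since the arrays are sorted, every edge from $y$ to $N_b(y)$ has weight at most $\rho_b(y)$.

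The only quantum tool in our algorithms is search.

\begin{lemma}[\cite{BBHT,DH}]\label{lem:search}
Suppose that some items in a list of length $M$ are marked, and that an item can be tested, with bounded error, in time $\tau$. With high probability we can do the following.
\begin{enumerate}
\item Find the next marked item after a given position, or learn that there is none, in time $\ot(\tau\sqrt g)$. Here $g$ is the distance to that item or to the end of the list.
\item Given $t\ge1$, list all marked items if there are at most $t$, and otherwise draw $t$ independent uniform marked items, in time $\ot(\tau\sqrt{tM})$.
\end{enumerate}
\end{lemma}

Part 1 is minimum finding \cite{DH} on intervals of doubling length. By Cauchy--Schwarz, $t+1$ consecutive uses of it cost $\ot(\tau\sqrt{(t+1)M})$. If they reveal more than $t$ marked items, the search of \cite{BBHT} returns a uniform marked item in time $\ot(\tau\sqrt{M/t})$. This gives part 2.

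Each algorithm makes a number of subroutine calls that is polynomial in $n$ and $\log W$. We therefore assume in the analysis that all calls succeed.

We also use the distance oracle of Thorup and Zwick \cite{TZ}. For an undirected weighted graph with $N$ vertices and $M$ edges, and an integer $r\ge1$, it has $O(rN^{1+1/r})$ words and is built in expected time $\ot(r(M+N)N^{1/r})$. In $O(r)$ time it returns an estimate of any distance that is at least the true value and at most $2r-1$ times it.

\section{High Level Overview}

Consider one step of breadth-first search in a graph where all degrees are about $b$. To be exact we must find every vertex $y$ with an edge to the frontier. There can be $n$ such edges hidden among $nb$ entries, and finding them costs $n\sqrt b$.

Suppose instead that, whenever we find such a $y$, we read all its neighbors. If another vertex $y'$ shares many of these neighbors, it learns one of them by reading a random entry of its own array. It is then within three edges of the frontier, and we no longer need to find its own edge. So we only search for vertices whose neighborhoods are mostly new. There are $O(n/b)$ of these, and finding them costs $\sqrt{(n/b)\cdot nb}=n$.

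Packing neighborhoods in this way is a familiar idea. It underlies the dynamic shortest path algorithm of Bernstein and Chechik \cite{BC} and the contractions of \cite{BDDKMS}. For weighted graphs, Bernstein \cite{Ber} packs the neighborhoods formed by each vertex's light edges, in order of their weight cutoff. The $O(n)$ connectivity algorithm of \cite{DHHM} has a similar balance between cluster sizes and search costs. Section \ref{sec:cover} gives a version that suits quantum search. It respects an arbitrary order of priority without processing the items in that order, which keeps the ratio at exactly $3$ in weighted graphs.

The second difficulty is that there may be $n$ steps, and we cannot spend $n$ on each. A step should involve only vertices close to the frontier, but we do not know in advance which these are. We first build a subgraph that preserves distances up to a factor $O(\log n)$. It warns each vertex shortly before the frontier arrives, so each vertex takes part in polylogarithmically many steps. Crude distances are used to wake vertices in low-energy distributed search as well \cite{CDHP}. Section \ref{sec:dijkstra} builds this mechanism into Dijkstra's algorithm, and Section \ref{sec:alg} combines the pieces.

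To go below $3$ in unweighted graphs, we look for the \emph{middle} vertex of a two-edge path, and so pay $4$ for two edges. This is cheap unless the degree drops sharply along the second edge. After several consecutive drops the degree is small enough for an exact step. The lower bound in Section \ref{sec:lower} uses the same obstruction: its graphs have layers of sharply decreasing degree.

\section{The Sparse Subgraph}\label{sec:cover}

\begin{definition}\label{def:instance}
A \emph{covering instance} consists of a vertex set $Z$, an integer $1\le b\le|Z|$, and a list of at most $|Z|b$ items, some of which are \emph{requests}. Request $i$ has an integer \emph{key} $\kappa_i$ and an \emph{owner} $y_i\in Z$, with $\deg(y_i)\ge b$ and $N_b(y_i)\subseteq Z$. In time $\ot(1)$ we can test whether an item is a request, and compute its key and owner.
\end{definition}

\begin{lemma}\label{lem:cover}
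Given a covering instance, in time $\ot(|Z|)$ we can find a set $C$ of $\ot(|Z|/b)$ requests and a set $S$ of $\ot(|Z|)$ edges with the following property. For every request $i$ there are $j\in C$ and $u\in N_b(y_i)\cap N_b(y_j)$ such that
\[
\kappa_j\le\kappa_i\qquad\text{and}\qquad (y_j,u),(u,y_i)\in S .
\]
Given $i$, we can find such a $j$ in time $\ot(1)$.
\end{lemma}

\begin{proof}
Call a request \emph{served} if the property holds for it with the current $C$ and $S$, where $u$ is one of the probes of $y_i$ defined below. Let $t=\lceil2|Z|/b\rceil$, and start with $C=S=\emptyset$. Each round does two things.
\begin{enumerate}
\item Let $U$ be the set of unserved requests. Draw $t$ independent uniform requests from $U$, or take all of $U$ if $|U|\le t$. Add each drawn request $j$ to $C$, and add the $b$ edges from $y_j$ to $N_b(y_j)$ to $S$.
\item Every $y\in Z$ with $\deg(y)\ge b$ draws a new uniform \emph{probe} $u\in N_b(y)$. Add $(y,u)$ to $S$.
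\end{enumerate}
After a round, compute for each $u\in Z$ a smallest-key request $j\in C$ with $u\in N_b(y_j)$. Then compute for each $y$ the best of these requests over its probes. With this table, testing whether a request is served takes time $\ot(1)$. By Lemma \ref{lem:search}, a round therefore costs $\ot(\sqrt{t|Z|b}+tb+|Z|)=\ot(|Z|)$.

If $|U|\le t$, the round serves every request. Otherwise fix $u\in Z$, and sort by key the requests $i\in U$ with $u\in N_b(y_i)$. Say that the $a$-th of them \emph{misses} $u$ if none of the first $a$ is drawn. This has probability at most $e^{-at/|U|}$. The expected number of requests that miss $u$ is thus at most $\sum_{a\ge1}e^{-at/|U|}\le|U|/t$.

A request remains unserved only if it misses its owner's new probe. That probe is uniform among $b$ vertices and independent of the draws. Summing over $u$, the expected number of requests that remain unserved is at most $|Z||U|/(tb)\le|U|/2$. After $O(\log(nW))$ rounds none remains, with high probability.
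\end{proof}

Our first use of the lemma is to build the subgraph that provides the warnings. Let $r=\lceil\log_2 n\rceil$ and $\sigma=10r$.

\begin{lemma}\label{lem:spanner}
In time $\ot(n)$ we can find a subgraph $H$ with $\ot(n)$ edges such that $\dist_H(x,y)\le\sigma\cdot w(x,y)$ for every edge $(x,y)$ of $G$.
\end{lemma}

\begin{proof}
Let $b<n$ be a power of two. Call $(y,p)$ a \emph{$b$-entry} if $b\le p<2b$ and its edge $(x,y)$ satisfies $\deg(x)\ge b$ and $\rho_b(x)\le w(x,y)$. Note that $\rho_b(y)\le w(x,y)$ holds automatically. Every edge occurs as a $b$-entry for some $b$: take the smaller of its two positions in the arrays. It suffices to handle each $b$ separately.

Apply Lemma \ref{lem:cover} with $Z=V$ and one request for each $y$ of degree at least $b$, with owner $y$ and key $\rho_b(y)$. Add $S$ to $H$. Each such $y$ obtains a \emph{center} $c(y)$, the owner of the request that serves it. There are $N=\ot(n/b)$ centers, and
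\begin{equation}\label{eq:center}
\dist_H(y,c(y))\le\rho_b(y)+\rho_b(c(y))\le2\rho_b(y).
\end{equation}
The \emph{image} of a $b$-entry with edge $(x,y)$ is an edge between $c(x)$ and $c(y)$ of weight $w(x,y)$.

We now sample and filter, as in Clarkson's algorithm \cite{Cla}, with an Occam's razor analysis \cite{BEHW}. A Thorup--Zwick oracle on the centers, with parameter $r$, can be encoded in $B=\ot(N)$ bits. Say that an oracle \emph{covers} a $b$-entry with edge $(x,y)$ if its estimate for $c(x),c(y)$ is at most $(2r-1)w(x,y)$. Put $t=B+\Theta(\log(nW))$.

In each round, let $U$ be the set of $b$-entries covered by no earlier oracle. Draw $t$ uniform entries from $U$, or take all of $U$ if $|U|\le t$. Add their edges to $H$, and build an oracle for the graph formed by their images. There are at most $nb$ entries to search, so the round costs $\ot(\sqrt{tnb})=\ot(n)$.

The new oracle covers every drawn entry. A fixed oracle that covers less than half of $U$ covers all $t$ random draws with probability at most $2^{-t}$. By a union bound over the $2^B$ encodings, the new oracle covers at least half of $U$ with high probability. After $O(\log n)$ rounds every $b$-entry is covered.

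Finally, consider a $b$-entry with edge $(x,y)$ of weight $w$. Since it is covered, $c(x)$ and $c(y)$ are joined by a path of images of edges of $H$ whose total weight is at most $(2r-1)w$. By \eqref{eq:center}, an image of weight $w'$ on this path corresponds to a walk of length at most $5w'$ in $H$. Hence $\dist_H(x,y)\le4w+5(2r-1)w\le\sigma w$.
\end{proof}

\section{An Extension of Dijkstra's Algorithm}\label{sec:dijkstra}

We run Dijkstra's algorithm on a subgraph $F$ that grows during the run. Initially $F=H$, no vertex is settled, $\delta(s)=0$, and all other labels are $\infty$. Step $T$, for $T=0,1,2,\dots$, has two stages.
\begin{enumerate}
\item \textbf{Explore.} Insert some edges of $G$ into $F$. If an inserted edge joins a settled vertex $x$ to an unsettled vertex $y$, set
\[
\delta(y)\leftarrow\min\big\{\delta(y),\ \max\{T,\delta(x)+w(x,y)\}\big\}.
\]
\item \textbf{Settle.} Settle every unsettled vertex $x$ with $\delta(x)=T$. For each edge $(x,y)\in F$ with $y$ unsettled, set $\delta(y)\leftarrow\min\{\delta(y),\delta(x)+w(x,y)\}$.
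\end{enumerate}
We regard the edges of $H$ as inserted in step $0$. From now on $\delta$ denotes the final labels, and the values held during the run are called \emph{tentative}. The vertices settled before step $T$ are exactly those with $\delta<T$.

Every $y\ne s$ with a finite label got it from a previously settled vertex $x$, and $\delta(y)\ge\delta(x)+w(x,y)$. These edges form a tree in which the path to $y$ has length at most $\delta(y)$. In particular $\delta(y)\ge\dist(s,y)$, whichever edges we insert.

\begin{lemma}\label{lem:relax}
If the edge $(x,y)$ is inserted in step $T$, then $\delta(y)\le\max\{T,\delta(x)+w(x,y)\}$. The same holds with $x$ and $y$ exchanged.
\end{lemma}

\begin{proof}
If $y$ is settled before step $T$, then $\delta(y)<T$. If $x$ is and $y$ is not, the insertion enforces the bound. If neither is, we may assume $\delta(x)<\infty$. Then either $y$ is settled no later than $x$, or the edge is relaxed when $x$ is settled.
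\end{proof}

\begin{definition}\label{def:window}
The \emph{forecast} $\varphi_T(v)$ is the final label that $v$ would receive if no edge outside $H$ were inserted from the start of step $T$ onward. A \emph{scale} is a power of two $\lambda\le W$. For each scale $\lambda$ that divides $T$, the \emph{window} is
\[
Z(\lambda,T)=\{v:\ |\varphi_T(v)-T|\le8\sigma\lambda\}.
\]
\end{definition}

\begin{lemma}\label{lem:window}
The windows have the following properties.
\begin{enumerate}
\item Suppose $T-2\lambda<\delta(x)<T$. Then $Z(\lambda,T)$ contains every vertex reachable from $x$ in $G$ by at most three edges of weight less than $2\lambda$.
\item Each vertex belongs to at most $16\sigma+1$ windows of each scale.
\item Running the steps, and computing all nonempty windows at the start of their steps, takes total time $\ot(n+|F|)$ apart from the time spent choosing edges to insert. Here $|F|$ is the total number of insertions.
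\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, apply Lemma \ref{lem:relax} to the edges of $H$ in the run that defines $\varphi_T$. With Lemma \ref{lem:spanner}, this shows that $\varphi_T$ changes by at most $\sigma w$ along any edge of $G$ of weight $w$. Since $x$ is already settled, $\varphi_T(x)=\delta(x)$. Each vertex in question therefore has a forecast within $2\lambda+6\sigma\lambda\le8\sigma\lambda$ of $T$.

For part 2, we claim that $T\le\delta(v)\le\varphi_T(v)$ if $v$ is unsettled at the start of step $T$. A finite forecast $\varphi_T(v)$ equals the tentative label of some unsettled vertex $u$, plus the length of a $u$--$v$ path of unsettled vertices in the current $F$. The final label of $u$ is at most its tentative label. All final labels on the path are at least $T$, so by Lemma \ref{lem:relax} they increase along each edge by at most its weight. This proves the claim.

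For settled vertices, $\varphi_T=\delta$. So in both cases $v\in Z(\lambda,T)$ implies $|\delta(v)-T|\le8\sigma\lambda$. At most $16\sigma+1$ multiples $T$ of $\lambda$ satisfy this.

For part 3, keep the settled vertices in order of label and the others in a priority queue. The settled part of a window is a suffix of the former list. To find the unsettled part, continue Dijkstra's algorithm on $F$ up to label $T+8\sigma\lambda$, and then undo this work. The cost is $\ot(1+\deg_F(v))$ for each $v$ in the window, which by part 2 sums to $\ot(n+|F|)$.

A window is nonempty exactly when the largest settled label is at least $T-8\sigma\lambda$ or the smallest tentative label of an unsettled vertex is at most $T+8\sigma\lambda$. We can therefore jump in time $\ot(1)$ to the next step that has a nonempty window. We will insert edges only in such steps, and vertices are settled only in such steps.
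\end{proof}

\section{The Approximate SSSP Algorithms}\label{sec:alg}

It remains to specify the exploration stage. By Lemma \ref{lem:window}, the sizes of all windows sum to $\ot(n)$. We can thus afford time $\ot(|Z|)$ for a window $Z$.

\subsection{Ratio 3 in Weighted Graphs}

In step $T$, do the following for each nonempty window $Z=Z(\lambda,T)$ and each power of two $b\le|Z|$. An entry $(y,p)$ with $y\in Z$ and $b\le p<2b$ is a request if its edge $(x,y)$, of weight $w$, satisfies
\begin{equation}\label{eq:request}
\lambda\le w<2\lambda,\qquad x\text{ is settled},\qquad T\le\delta(x)+w<T+\lambda .
\end{equation}
Its owner is $y$ and its key is $\delta(x)+2w$.

Such an $x$ has $T-2\lambda<\delta(x)<T$, and $\rho_b(y)\le w<2\lambda$. Lemma \ref{lem:window} gives $N_b(y)\subseteq Z$, so this is a covering instance. Apply Lemma \ref{lem:cover}, and insert the edges of $S$ and the edges of the requests in $C$. This takes time $\ot(|Z|)$ and inserts $\ot(|Z|)$ edges.

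\begin{lemma}\label{lem:three}
Every edge $(x,y)$ of $G$ satisfies $\delta(y)\le\delta(x)+3w(x,y)$.
\end{lemma}

\begin{proof}
Let $w=w(x,y)$ and assume $\delta(x)<\infty$. Choose the scale $\lambda$ with $\lambda\le w<2\lambda$, and the multiple $T$ of $\lambda$ with $T\le\delta(x)+w<T+\lambda$. Then $T-2\lambda<\delta(x)<T$, so $x$ is settled before step $T$ and \eqref{eq:request} holds. (This is Dinitz's observation \cite{Din} that an edge of weight at least $\lambda$ can be handled in a bucket of width $\lambda$.)

Let $p$ be the position of $x$ in the array of $y$. By Lemma \ref{lem:window}, the window $Z=Z(\lambda,T)$ contains $y$ and $N_p(y)$. Hence $p\le|Z|$, and $(y,p)$ is a request for the power of two $b$ with $b\le p<2b$.

This request is served by a request in $C$, say with edge $(x',y')$ of weight $w'$ and owner $y'$, through a vertex $u\in N_b(y)\cap N_b(y')$. We have
\[
\delta(x')+2w'\le\delta(x)+2w,\qquad w(y',u)\le w',\qquad w(u,y)\le w .
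\]
All three edges of the walk $x',y',u,y$ are inserted in step $T$, and $T\le\delta(x')+w'$. Three applications of Lemma \ref{lem:relax} give
\[
\delta(y)\le\delta(x')+2w'+w\le\delta(x)+3w.\qedhere
\]
\end{proof}

Summing Lemma \ref{lem:three} along a shortest path gives $\delta(v)\le3\,\dist(s,v)$. Building $H$, exploring the windows, and running the steps each take time $\ot(n)$. This proves Theorem \ref{thm:main}.

\subsection{Smaller Ratios in Unweighted Graphs}

Now let $W=1$, and set
\[
\Delta=m/n,\qquad K=\Delta^{1/k},\qquad \capd(v)=\min\{\deg(v),\Delta\}.
\]
We keep the exploration above, so Lemma \ref{lem:three} still holds. We also insert all edges at $s$ in step $0$, and add two procedures to each later step. In step $T$ write $Z=Z(1,T)$ and $X=\{x:\delta(x)=T-1\}$. The vertices of $X$ are settled, and $Z$ contains everything within three edges of $X$.

\begin{lemma}\label{lem:exact}
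With $\ot(n\sqrt K)$ additional time and $\ot(n)$ additional insertions, we can ensure that $\delta(z)\le\delta(x)+1$ for every edge $(x,z)$ with $\deg(z)<K$.
\end{lemma}

\begin{proof}
For each $z\in Z$ of degree less than $K$, search its array for a neighbor in $X$. If there is one, insert that edge. This costs $\ot(|Z|\sqrt K)$ per step. The bound follows from Lemma \ref{lem:relax} with $T=\delta(x)+1$.
\end{proof}

\begin{lemma}\label{lem:double}
With $\ot(n\sqrt K)$ additional time and $\ot(n)$ additional insertions, we can ensure that $\delta(z)\le\delta(x)+4$ for every path $x,y,z$ with $\capd(y)\le K\cdot\capd(z)$.
\end{lemma}

\begin{proof}
Do the following separately for each power of two $D\le|Z|$. Let $Y$ be the set of vertices in $Z$ whose degree lies in $[D,2D)$. A \emph{target} is a vertex of $Z$ with degree at least $\min\{D,\Delta\}/K$. Each target draws $R=\Theta(\log n)$ independent uniform neighbors, its \emph{probes}, and we insert the edges to them. Initially no vertex is marked.

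We first describe a classical process. Go in a fixed order through the vertices $y\in Y$ that have a neighbor $x\in X$, and go through the array of each in order. On meeting a target $z$ none of whose probes is marked, \emph{select} $z$. That is, insert $(x,y)$ and all edges at $z$, and mark all neighbors of $z$. All marked vertices lie in $Z$.

\medskip\noindent\textbf{Approximation Analysis:}
Take a path $x,y,z$ as in the lemma with $\delta(x)<\infty$, and let $T=\delta(x)+1$. The vertex $y$ and all its neighbors lie in $Z$, so $y\in Y$ for some $D\le|Z|$. Since $\deg(z)\ge\capd(y)/K\ge\min\{D,\Delta\}/K$, the vertex $z$ is a target.

The process meets $z$, so at the end some probe $u$ of $z$ is marked. The vertex $u$ is adjacent to a selected vertex $z'$, which was reached by a path $x',y',z'$ with $x'\in X$. All four edges of the walk $x',y',z',u,z$ are inserted in step $T$. Lemma \ref{lem:relax} gives $\delta(z)\le T+3=\delta(x)+4$.

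\medskip\noindent\textbf{Number of Selections:}
A target $z$ can be selected only the first time it is met, because from then on it has a marked probe. The set of marked vertices at that moment does not depend on the probes of $z$. So the probability that $z$ is selected while at least half of its neighbors are already marked is at most $2^{-R}$.

With high probability, then, each selected $z$ marks more than $\deg(z)/2$ new vertices. The selected vertices have total degree at most $2|Z|$, which bounds the edges that are read and inserted at them. Their number is at most
\[
\theta=\frac{2K|Z|}{\min\{D,\Delta\}},\qquad\text{and }\theta\ge1.
\]

\medskip\noindent\textbf{Running Time:}
We simulate the process by skipping to the next $y\in Y$ that has both a neighbor in $X$ and a neighbor that can currently be selected. Two searches test these conditions in time $\ot(\sqrt D)$. Each $y$ that we find causes at least one selection. By Lemma \ref{lem:search} and Cauchy--Schwarz, all the skips together cost $\ot(\sqrt{\theta|Y|D})$.

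Finding the $t_y\ge1$ selections in the array of such a $y$ costs $\ot(\sqrt{t_yD})$. At most $|Y|$ arrays are involved and $\sum_y t_y\le\theta$, so these costs also sum to $\ot(\sqrt{\theta|Y|D})$.

Let $\vol(Z)$ be the sum of the degrees in $G$ of the vertices in $Z$. If $D\le\Delta$, then $\theta|Y|D\le2K|Z|^2$. If $D>\Delta$, then $\theta|Y|D\le2K|Z|\vol(Z)/\Delta$. In both cases the cost is
\[
\ot\big(\sqrt K\,(|Z|+\vol(Z)/\Delta)\big).
\]
By part 2 of Lemma \ref{lem:window}, the sum over all steps is $\ot(\sqrt K(n+m/\Delta))=\ot(n\sqrt K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tradeoff}]
The time is $\ot(n\sqrt K)$, as required. We claim that every path $v_0,\dots,v_k$ satisfies $\delta(v_k)\le\delta(v_0)+3k-2$.

If $\capd(v_j)\le K\capd(v_{j+1})$ for some $1\le j<k$, apply Lemma \ref{lem:double} to $v_{j-1},v_j,v_{j+1}$, and apply Lemma \ref{lem:three} to the other $k-2$ edges. Otherwise $\capd(v_k)<\Delta/K^{k-1}=K\le\Delta$, so $\deg(v_k)<K$. Then apply Lemma \ref{lem:exact} to the last edge and Lemma \ref{lem:three} to the other $k-1$. Both cases give the claim.

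Now let $\dist(s,v)=d\ge1$, and write $d=1+qk+a$ with $0\le a<k$. Neighbors of $s$ have label $1$. Cutting the rest of a shortest path into $q$ pieces of $k$ edges and $a$ single edges gives
\[
\delta(v)\le1+q(3k-2)+3a=3d-2(q+1)\le(3-2/k)\,d,
\]
because $d\le(q+1)k$.
\end{proof}

\section{The Lower Bounds}\label{sec:lower}

We prove a lower bound for a problem on bit strings, and then encode that problem in a graph. Fix $k\ge1$ and an integer $Q\ge2$. Define
\[
L_0=L_1=1,\qquad L_{h+1}=Q\,L_hL_{h-1},
\]
so that $L_h=Q^{f_{h+1}-1}$. Let $N$ be a multiple of $L_{k+1}$.

\begin{definition}\label{def:lanes}
The numbers $0,\dots,N-1$ are called \emph{lanes}. For $0\le h\le k+1$, split them into consecutive \emph{$h$-blocks} of $L_h$ lanes, and let $B_h(i)$ be the $h$-block containing lane $i$. The blocks are nested, and $B_0(i)=B_1(i)=\{i\}$.

The input consists of bits $\beta(h,i,p)$, for levels $1\le h\le k$, lanes $i$, and $0\le p<L_{h+1}$. For each $h$ and $i$, at most one of them is $1$. Lane $i$ is \emph{full} if for every $h$ some $\beta(h,i,p)$ is $1$. It is \emph{silent} if $\beta(h,i',p)=0$ for all $h$, all $i'\in B_h(i)$, and all $p$.

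The \emph{lane problem} is to output one bit per lane, which must be $1$ on full lanes and $0$ on silent lanes.
\end{definition}

\begin{lemma}\label{lem:lanes}
A quantum algorithm that solves the lane problem with probability at least $2/3$ makes $\Omega\big(N\sqrt Q/(k^22^k)\big)$ queries.
\end{lemma}

\begin{proof}
We use the progress measure of Ambainis' adversary method \cite{Amb}, along a chain of $k+1$ inputs.

\medskip\noindent\textbf{The Inputs:}
For $1\le h\le k$, an \emph{option} of an $h$-block $B$ is a pair $(B',p)$, where $B'\subseteq B$ is an $(h-1)$-block and $0\le p<L_{h+1}$. The number of options is $M_h=L_{h+1}L_h/L_{h-1}$. A \emph{configuration} $\omega$ gives each $h$-block, for every $1\le h\le k$, either an option or the symbol $\bot$. Under the distribution $\pi$ the blocks are independent, and each gets $\bot$ with probability $1/2$ and a uniform option otherwise.

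A configuration determines an input from the bottom up. The \emph{winner} of a $0$-block is its lane. If an $h$-block has option $(B',p)$ and $B'$ has a winner $i$, then its winner is $i$ and we set $\beta(h,i,p)=1$. Otherwise the block has no winner. All remaining bits are $0$.

Choose a uniform lane $i$ and independent uniform values $0\le p_h<L_{h+1}$ for $1\le h\le k$. Configure the blocks that do not contain $i$ according to $\pi$. For $0\le j\le k$, complete this to a configuration $\omega^j$ by giving $B_h(i)$ the option $(B_{h-1}(i),p_h)$ if $h\le j$, and $\bot$ if $h>j$.

Lane $i$ is silent under $\omega^0$ and full under $\omega^k$. The inputs of $\omega^{j-1}$ and $\omega^j$ differ in exactly one bit, whose index is $e_j=(j,i,p_j)$.

\begin{claim}\label{claim:prob}
For every $1\le j\le k$, every configuration $\omega$, and every index $e$,
\[
\Pr[\omega^j=\omega,\ e_j=e]\le\frac{2^kL_j}{N}\,\pi(\omega),\qquad
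\Pr[\omega^{j-1}=\omega,\ e_j=e]\le\frac{2^kL_j}{NM_j}\,\pi(\omega).
\]
\end{claim}

Indeed, either event, if it is possible, determines $i$, the values $p_1,\dots,p_j$, and the configuration of the blocks that do not contain $i$. Let $\pi'$ be the probability of that partial configuration. Since $\prod_{h\le j}M_h=L_j\prod_{h\le j}L_{h+1}$, the event has probability
\[
\frac{\pi'}{N\prod_{h\le j}L_{h+1}}=\frac{L_j\,\pi'}{N\prod_{h\le j}M_h}.
\]
For the first event, $\pi(\omega)=2^{-k}\pi'/\prod_{h\le j}M_h$. For the second, $\pi(\omega)=2^{-k}\pi'/\prod_{h<j}M_h$. The claim follows.

\medskip\noindent\textbf{The Effect of One Query:}
Defer all measurements to the end. At a given time let $\psi(\omega)$ be the state of the algorithm on the input of $\omega$, and write $\psi^j=\psi(\omega^j)$. Let $P_e$ project onto the states that query bit $e$. We have $\sum_e\|P_e\psi(\omega)\|^2\le1$ for every $\omega$. Claim \ref{claim:prob} therefore gives
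\[
\E\|P_{e_j}\psi^j\|^2\le\frac{2^kL_j}{N},\qquad
\E\|P_{e_j}\psi^{j-1}\|^2\le\frac{2^kL_j}{NM_j}.
\]
Operations that do not depend on the input preserve $\langle\psi^{j-1},\psi^j\rangle$. A query changes it by at most $2\|P_{e_j}\psi^{j-1}\|\,\|P_{e_j}\psi^j\|$. By Cauchy--Schwarz and $M_j=QL_j^2$, its expectation changes by at most
\[
\frac{2^{k+1}L_j}{N\sqrt{M_j}}=\frac{2^{k+1}}{N\sqrt Q}.
\]
The inner product is initially $1$. After $q$ queries, therefore, $\E\|\psi^j-\psi^{j-1}\|^2\le2^{k+2}q/(N\sqrt Q)$.

At the end, the output for lane $i$ is $1$ with probability at least $2/3$ under $\omega^k$ and at most $1/3$ under $\omega^0$. This forces $\|\psi^k-\psi^0\|\ge1/3$. Hence
\[
\frac19\le k\sum_{j=1}^k\E\|\psi^j-\psi^{j-1}\|^2\le\frac{k^22^{k+2}q}{N\sqrt Q}.\qedhere
\]
\end{proof}

\begin{definition}\label{def:graph}
The graph $G_\beta$ has a source $s$ and, for each lane $i$, vertices $v(h,i)$ for $1\le h\le k+1$ and $a(h,i),a'(h,i)$ for $1\le h\le k$. The source is adjacent to every $v(k+1,i)$.

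Each bit $\beta(h,i,p)$ contributes two edges. Let $o$ be the first lane of $B_{h+1}(i)$, and put
\[
a=a\big(h,\ o+((i+p)\bmod L_{h+1})\big),\qquad a'=a'(h,\ o+p).
\]
If the bit is $0$, the edges are $(v(h,i),a)$ and $(v(h+1,i),a')$. If it is $1$, they are $(v(h,i),v(h+1,i))$ and $(a,a')$.
\end{definition}

The graph is simple. Different values of $p$ give different vertices $a$ and different vertices $a'$; the pair $(a,a')$ determines $i$ and $p$; and at most one bit is $1$ for each $h$ and $i$. There are $(3k+1)N+1$ vertices and at most $5NL_{k+1}$ edges.

Whatever its value, a bit gives exactly one edge to each of its four vertices. We reserve a fixed array position for that edge at each of them. Then the degrees do not depend on $\beta$, and each entry depends on at most one bit. So an array query can be simulated by two queries to $\beta$.

\begin{lemma}\label{lem:gap}
If lane $i$ is full, then $\dist(s,v(1,i))\le k+1$. If it is silent, then $\dist(s,v(1,i))\ge3k+1$.
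\end{lemma}

\begin{proof}
A full lane contains the path $s,v(k+1,i),\dots,v(1,i)$.

For a silent lane, let $X_h=\{v(h,i'):i'\in B_h(i)\}$. We have $\dist(s,X_{k+1})=1$, so it suffices to show that $\dist(s,X_h)\ge\dist(s,X_{h+1})+3$ for $1\le h\le k$.

Let $U$ consist of all vertices $v(j,i'),a(j,i'),a'(j,i')$ with $j\le h$ and $i'\in B_{h+1}(i)$. The edges of a level-$j$ bit stay within the lanes of one $(j+1)$-block. Hence every edge that leaves $U$ ends in $X_{h+1}$. A path from $s$ to $X_h$ must therefore end with a subpath that starts in $X_{h+1}$ and otherwise lies in $U$.

The second vertex of this subpath is either some $a'(h,\cdot)$, or some $v(h,i')$ whose lane has a $1$ at level $h$. Since $i$ is silent, this vertex is not in $X_h$. For the same reason, every neighbor of $X_h$ has the form $a(h,\cdot)$, $a'(h-1,\cdot)$ or $v(h-1,\cdot)$. So the second vertex is not a neighbor of $X_h$ either, and the subpath has at least three edges.
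\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $Q=\lfloor(cm/n)^{1/(f_{k+2}-1)}\rfloor$, where $c>0$ is a small constant depending on $k$. If $Q<2$, the claimed bounds are $\Omega(n)$, and they follow from the connectivity lower bound of \cite{DHHM}. Otherwise let $N$ be the largest multiple of $L_{k+1}$ with $(3k+1)N+1\le n$. Since $L_{k+1}\le cm/n\le cn$, we have $N=\Theta(n)$, and $G_\beta$ has at most $m$ edges. Pad it with isolated vertices.

For part 1, we have $\alpha(k+1)<3k+1$. By Lemma \ref{lem:gap}, testing whether $\delta(v(1,i))<3k+1$ for each $i$ solves the lane problem. Lemma \ref{lem:lanes} gives the bound $\Omega(N\sqrt Q)$.

For the other parts take $k=1$, so that $N\sqrt Q=\Theta(\sqrt{mn})$. For part 2, give the edges at $s$ weight $1$ and all other edges weight $W$. List the edge to $s$ first in each array that contains one. The arrays are then sorted. The distance to $v(1,i)$ is at most $W+1$ for a full lane and at least $3W+1$ for a silent one. For a large enough constant $W$, an $\alpha$-approximation separates these cases.

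For part 3, use a fixed graph instead. Join $s$ to each $v(2,i)$ with weight $1$. For all $i$ and $p$, join $v(1,i)$ to $v(2,o+p)$, with weight $1$ if $\beta(1,i,p)=1$ and weight $W$ otherwise. The distance to $v(1,i)$ is $2$ for a full lane and at least $W+1$ for a silent one. Taking $W\ge2\alpha$ completes the proof.
\end{proof}

\section{Conclusions}

We have shown that $3$-approximate single source distances cost no more than connectivity in the quantum adjacency array model, up to polylogarithmic factors, and that this fails for every smaller fixed ratio. The complexity is determined at every fixed ratio for weighted graphs, and at every fixed ratio outside $[7/3,3)$ for unweighted graphs.

Two questions remain. The first is to find the exponents inside that interval. For example, on dense graphs the complexity of a $7/3$-approximation lies between $\Omega(n^{9/8})$ and $\ot(n^{7/6})$. The second concerns a single pair of vertices. Our lower bounds use the fact that all distances from $s$ must be reported, so a ratio below $3$ may be possible in time $\ot(n)$ when only one distance is required.

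\end{document}
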